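\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newcommand{\thistheoremname}{}
\newtheorem*{genericthm*}{\thistheoremname}
\newenvironment{namedthm*}[1]
{\renewcommand{\thistheoremname}{#1}\begin{genericthm*}}
{\end{genericthm*}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{question*}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{Convex orders and low-dimensional embeddings of weighted trees and graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every weighted tree on $n$ vertices embeds in $\R^d$, $d\ge 2$, with distortion $O(n^{1/d})$, which is optimal. Using Assouad-Nagata dimension, we obtain the same exponent for weighted graphs with an excluded minor when $d\ge5$, and for graphs of bounded treewidth when $d\ge 3$. In the plane, graphs of treewidth two may already require almost linear distortion.
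\end{abstract}

\maketitle

\section{Introduction}

Given a finite metric space $M$, we write $|xy|$ for the distance between points $x$ and $y$. A map $f:M\to\R^d$ has {\it distortion} at most $D$ if for some $a>0$ and all $x,y$
$$
a|xy|\le \|f(x)-f(y)\|_2\le Da|xy|.
$$
We denote by $c_d(M)$ the infimum of such $D$ over all maps to $\R^d$. A {\it weighted graph} is a finite connected graph with positive edge lengths, viewed as its vertex set with the shortest path metric. The dimension $d$ is fixed, and we are interested in the growth of $c_d(M)$ with the number of points $n$.

Matou\v sek \cite{Mat90} proved that $c_d(M)=O(n^{2/d}\log^{3/2}n)$ for all $n$-point spaces, that $c_1(M)=O(n)$, and that some spaces need distortion of order $n^{1/\lceil d/2\rceil}$. His examples rest on a topological obstruction. A comparison of volumes gives only the smaller bound $n^{1/d}$, but this bound holds already for a star (Lemma \ref{lem:star}).

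For trees it has been an open problem whether the volume bound is the truth. Gupta \cite{Gupta} showed that weighted trees satisfy $c_d=O(n^{1/(d-1)})$. For the plane this is the linear bound, valid for all metric spaces. Babilon, Matou\v sek, Maxov\'a and Valtr \cite{BMMV} obtained $c_2=O(\sqrt n)$ for trees with edges of unit length. Bateni, Demaine, Hajiaghayi and Moharrami \cite{BDHM} extended this to unweighted outerplanar graphs, and B\u adoiu, Chuzhoy, Indyk and Sidiropoulos \cite{BCIS} proved $c_d=O(n^{1/d})$ for ultrametrics. These results are surveyed in \cite{MS}. To our knowledge, the gap between $n^{1/d}$ and $n^{1/(d-1)}$ for weighted trees has not been narrowed in any dimension $d\ge2$. Our first theorem closes it.

\begin{namedthm*}{Theorem I}(=Thm \ref{thm:trees})
For every $d\ge2$ there is a constant $C$ such that every weighted tree $\Gamma$ on $n$ vertices satisfies
$$
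c_d(\Gamma)\le Cn^{1/d}.
$$
\end{namedthm*}

The proof uses an idea from the work of Erschler and Mitrofanov \cite{EM} on the universal travelling salesman problem. They take a hierarchical family of subsets of a metric space and choose an order in which all these subsets are convex. An increasing sequence cannot return to a convex set that it has left. This allows them to count its long steps scale by scale, and so to bound its length.

We use such an order to produce a coordinate of the embedding. The convex sets are the subtrees. The first $d-1$ coordinates form a random map $u$, and whenever $u$ fails to separate two vertices, we require the last coordinate to be larger at the later of them. These requirements are compatible with a Lipschitz bound if $u$ does not shorten too much any closed walk that moves forward in the order or towards the root (Lemma \ref{lem:last}). In Lemma \ref{lem:increasing} we estimate increasing sequences, one scale at a time. In Proposition \ref{prop:cycles} we cut a closed walk into increasing sequences without losing a factor for the number of scales.

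The distance to the root and the left-to-right order of subtrees are used also in \cite{BMMV}. The union bound in Lemma \ref{lem:increasing} is a variant of the classical first moment estimate for increasing subsequences, see \cite{Hammersley}.

\bigskip

The hierarchical families in \cite{EM} come from coverings in the definition of Assouad-Nagata dimension. In Section \ref{sec:nagata} we use the same coverings, at a geometric sequence of scales, for graphs with cycles. There the convex order is replaced by a general position argument, as in the Menger--N\"obeling embedding theorem.

\begin{namedthm*}{Theorem II}(=Corollary \ref{cor:minors})
Let $H$ be a graph. Assume that $d\ge5$, or that $H$ is planar and $d\ge3$. Then every weighted graph $\Gamma$ on $n\ge3$ vertices with no $H$ minor satisfies
$$
c_d(\Gamma)\le n^{1/d}\exp\big(C\sqrt{\log n\,\log\log n}\big),
$$
where $C$ depends only on $H$ and $d$.
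\end{namedthm*}

In particular, the optimal exponent is $1/d$ for planar graphs when $d\ge5$, and for graphs of bounded treewidth when $d\ge3$. We do not know of an earlier bound for these classes with exponent smaller than $2/d$. Unlike Theorem I, this statement is sharp only up to a factor $n^{o(1)}$. It follows from a theorem on spaces of Assouad-Nagata dimension $m$ and targets of dimension $d\ge2m+1$ (Thm \ref{thm:nagata}), combined with Liu's bound \cite{Liu} on the dimension of minor-closed classes.

The case $d=2$ is different. It is shown in \cite{BDHM} that some unweighted planar graphs need distortion of order $n^{2/3}$ in the plane. With weights, a short argument gives more.

\begin{namedthm*}{Theorem III}(=Thm \ref{thm:plane})
There is $c>0$ such that for all large $n$ some weighted planar graph $\Gamma$ of treewidth two, with $n$ vertices, satisfies $c_2(\Gamma)\ge cn/\log n$.
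\end{namedthm*}

Thus the condition $d\ge3$ in Theorem II is necessary, and Theorem I does not extend to treewidth two. Two dimensions are not covered by our results.

\begin{question*}
What is the optimal exponent for embeddings of weighted planar graphs in $\R^3$ and in $\R^4$?
\end{question*}

\section{Preliminaries and basic facts}\label{sec:prelim}

In this section and the next one, $A\lesssim B$ means that $A\le CB$ for a constant $C$ depending only on $d$, and $\|\cdot\|$ is the $\ell_1$ norm. The choice of a norm affects the distortion only by a factor depending on $d$. We begin with the well-known lower bound.

\begin{lemma}\label{lem:star}
The star with $n-1$ edges of length one has $c_d\ge (n-1)^{1/d}-1$.
\end{lemma}

\begin{proof}
Take a non-contracting $D$-Lipschitz map. The open Euclidean unit balls around the images of the leaves are disjoint, and they lie in a ball of radius $D+1$.
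\end{proof}

Let $\Gamma$ be a weighted tree with vertex set $V$ and a root $o\in V$. We regard its edges as segments, so that we can speak of points of $\Gamma$ that are not vertices. For a point $p$ put
$$
V_p=\{v\in V: p\in[o,v]\}.
$$
For an edge $e$ we write $V_e=V_p$, where $p$ is any interior point of $e$. The {\it base} of $e$ is its endpoint closer to $o$.

A subset of an ordered set is {\it convex} if, together with any two elements, it contains all elements between them. Any two of the sets $V_p$ are nested or disjoint, so there is an order making all of them convex (compare \cite[Section 2]{EM}). We fix a specific one: $<$ is the order in which a depth-first search discovers the vertices. Each vertex precedes its children. Disjoint convex sets are ordered in the obvious way.

For a sequence of vertices $W=(x_0,\dots,x_N)$ and a map $u:V\to\R^{d-1}$, put
$$
l(W)=\sum_{i=1}^N|x_{i-1}x_i|,\qquad l_u(W)=\sum_{i=1}^N\|u(x_i)-u(x_{i-1})\|.
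$$

\begin{definition}[Admissible walks]
A pair of vertices $(x,x')$ is an {\it admissible step} if $x<x'$, or if $x'$ is the parent of $x$. A sequence $(x_0,\dots,x_N)$ is an {\it admissible walk} if all pairs $(x_{i-1},x_i)$ are admissible steps. It is an {\it admissible cycle} if, moreover, $x_N=x_0$ and $x_1,\dots,x_N$ are distinct.
\end{definition}

The next lemma is the standard construction of a potential on a directed graph without positive cycles.

\begin{lemma}[The last coordinate]\label{lem:last}
Let $u:V\to\R^{d-1}$ be $L$-Lipschitz, and assume that $l(W)\le Q\,l_u(W)$ for all admissible cycles $W$. Then there is $y:V\to\R$ such that $f=(u,y)$ satisfies
$$
|xx'|/Q\le\|f(x)-f(x')\|\le 2L|xx'|\qquad(x,x'\in V).
$$
\end{lemma}

\begin{proof}
Give the admissible step $(x,x')$ the weight $|xx'|/Q-\|u(x)-u(x')\|$. By assumption no admissible cycle has positive weight. Hence the maximal weight $y(x)$ of an admissible walk from $o$ to $x$ is well defined. For every admissible step,
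$$
y(x')-y(x)+\|u(x)-u(x')\|\ge|xx'|/Q .
$$
Applied to all pairs $x<x'$, this gives the lower bound. If $x$ and $x'$ are adjacent, the step is admissible in both directions, so $|y(x)-y(x')|\le\|u(x)-u(x')\|\le L|xx'|$. Summing along paths gives the upper bound.
\end{proof}

\begin{definition}[Branches and excursions]
A {\it height function} is a Lipschitz function $\eta:\Gamma\to\R$ such that $\eta(o)=0$ and $\eta(p')-\eta(p)\ge|pp'|$ whenever $p\in[o,p']$. A {\it level} is a number $h>0$ that is not the height of a vertex. The sets $V_p$ with $\eta(p)=h$ are the {\it $h$-branches}. They are convex, and they partition the set of vertices of height greater than $h$. An {\it excursion above $h$} of a walk $(x_i)$ is a maximal run of consecutive indices $i$ with $\eta(x_i)>h$.
\end{definition}

\begin{lemma}\label{lem:monotone}
Let $(x_0,\dots,x_N)$ be an admissible walk.
\begin{enumerate}
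\item During an excursion above $h$, the $h$-branch containing $x_i$ does not decrease. In particular, a closed walk that stays above $h$ lies in a single $h$-branch.
\item Let $e$ be an edge with base $b$. Assume that $x_0\in V_e$ and that $\eta(x_i)>\eta(b)$ for all $i$. If $x_j\notin V_e$, then $x_j,\dots,x_N$ all come after $V_e$ in the order.
\item If $E(h)$ is the number of excursions above $h$, then
$$
\int_{\eta(x_0)}^\infty E(h)\,dh\le\sum_{i=1}^N|\eta(x_i)-\eta(x_{i-1})|.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
A step to a parent of height greater than $h$ does not change the $h$-branch. By convexity, an increasing step leads to the same branch or to a later one. This proves (1). For $h$ slightly greater than $\eta(b)$ the set $V_e$ is an $h$-branch, and (2) follows. Finally, for $h>\eta(x_0)$ every excursion begins at an index $i$ with $\eta(x_{i-1})<h<\eta(x_i)$, which gives (3).
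\end{proof}

\section{Weighted trees. Optimal distortion in all dimensions}\label{sec:trees}

\begin{thm}\label{thm:trees}
Let $d\ge2$. Every weighted tree $\Gamma$ on $n$ vertices satisfies $c_d(\Gamma)\lesssim n^{1/d}$.
\end{thm}

We assume $n\ge2$, and we put $q=d-1$ and $k=\lceil n^{1/d}\rceil$. By Lemma \ref{lem:last}, it is enough to construct a map $u:V\to\R^q$ with Lipschitz constant $\lesssim1$ such that $l(W)\lesssim k\,l_u(W)$ for all admissible cycles.

\subsection{Pieces and the random map}

An edge $e$ has {\it class} $c\in\{0,\dots,d-1\}$ if $k^c\le\#V_e<k^{c+1}$. The class does not increase as one moves away from the root. Call $e$ a {\it stem} if no other edge of its class lies between $e$ and the root. The {\it piece} $S$ with stem $e$ is the union of $e$ and of all edges of the same class descending from $e$, with the base of $e$ removed. We call this removed vertex the {\it base} of $S$, and we put $V_S=V_e$. The {\it depth} of a point of $S$ is its distance to the base of $S$.

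Every edge belongs to exactly one piece. For distinct pieces of the same class, the sets $V_S$ are disjoint. Comparing cardinalities, we see that
\begin{equation}\label{eq:antichain}
\text{a piece has fewer than $k$ points $p$ with pairwise disjoint sets $V_p$.}
\end{equation}

For a vertex $v$, let $\sigma_c(v)$ be the part of $[o,v]$ that lies in pieces of class $c$, and let $D_c(v)$ be its length. If $v\in V_S$ for a piece $S$ of class $c$, then $\sigma_c(v)$ is a segment of $S$ starting at the base. Otherwise it is empty. For a set $Y$ of vertices put
$$
D_c(Y)=\max_{v\in Y}D_c(v),\qquad w_c(Y)=\text{length of }\bigcup_{v\in Y}\sigma_c(v).
$$
Integrating \eqref{eq:antichain} over the depth, we obtain
\begin{equation}\label{eq:trivial}
w_c(Y)\le kD_c(Y)\quad\text{if $Y\subset V_S$ for a piece $S$ of class $c$.}
\end{equation}

A {\it mark} is a pair $(p,r)$, where $r\in2^{\Z}$ and $p$ is a point of a piece $S$ whose depth is $jr$ for an integer $j=j(p,r)\ge1$. For $x\in\Gamma$ let $\chi_{p,r}(x)$ be the length of the set of points of $[p,x]\cap S$ of depth at most $(j+1)r$ if $p\in[o,x]$, and zero otherwise. Take independent vectors $\xi_{p,r}$, uniformly distributed in $[0,1]^q$, and define
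$$
u(x)=(|ox|,0,\dots,0)+\sum_{(p,r)}j(p,r)^{-1/d}\,\chi_{p,r}(x)\,\xi_{p,r}.
$$

Consider a point of a piece, of depth $\omega$ that is not a dyadic rational. For $r>\omega$ no function $\chi_{p,r}$ grows at this point. For each $r<\omega$ exactly one does, and it has $j=\lfloor\omega/r\rfloor$. So each coordinate of the sum grows away from the root with slope between $0$ and $\sum_{i\ge0}2^{-i/d}$. Therefore the series converges, $u$ has Lipschitz constant $\lesssim1$, and the first coordinate $\eta$ of $u$ is a height function.

\subsection{Increasing sequences}

\begin{lemma}\label{lem:increasing}
The vectors $\xi_{p,r}$ can be chosen so that the following holds. For every class $c$ and every increasing sequence $Y$ contained in a convex set of $G$ vertices,
$$
w_c(Y)\lesssim \big(G\,D_c(Y)\big)^{1/d}\,l_u(Y)^{q/d}+D_c(Y)\log n .
$$
\end{lemma}

\begin{proof}
Fix a class $c$, a convex set $J$ of $G$ vertices, a positive value $D$ of the function $D_c$, and a number $s=2^{-a}D$, where $a$ is an integer and $0\le a\le\log_2n$. For a sequence $v_1<\dots<v_t$, the {\it new part} of $v_i$ is
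$$
\sigma_c(v_i)\setminus\bigcup_{i'<i}\sigma_c(v_{i'}).
$$
It is a terminal segment of $\sigma_c(v_i)$. We call the sequence {\it spread} if it lies in $J$, all $D_c(v_i)$ are at most $D$, and all new parts are longer than $s/2$. This notion does not depend on the random vectors.

Consider a spread sequence, and take $r\in2^\Z$ with $s/8<r\le s/4$. Since $2r\le s/2$, the new part of $v_i$ contains a point $p$ of depth $jr$, with $j\ge1$ and $(j+1)r\le D_c(v_i)$. The vector $\xi_{p,r}$ does not affect $u(v_1),\dots,u(v_{i-1})$, and it enters $u(v_i)$ with coefficient
$$
rj^{-1/d}\ge r(r/D)^{1/d}\ge A:=(s/8)^{1+1/d}D^{-1/d}.
$$
So, conditionally on the previous values, $u(v_i)-u(v_{i-1})$ has density at most $A^{-q}$.

Let $t\ge2$ and $N=q(t-1)\ge t/2$. The $\ell_1$ ball of radius $\tau$ in $\R^N$ has volume $(2\tau)^N/N!\le(2e\tau/N)^N$. Put $\varepsilon=e^{-5}/4$. The probability that our sequence satisfies
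\begin{equation}\label{eq:short}
l_u(v_1,\dots,v_t)\le\varepsilon A\,t\,(t/G)^{1/q}
\end{equation}
is then at most $(4e\varepsilon)^N(t/G)^{t-1}\le e^{-2t}(t/G)^{t-1}$.

An increasing sequence is determined by its set of terms, so there are at most $\binom Gt\le(eG/t)^t$ spread sequences with $t$ terms. Hence one of them satisfies \eqref{eq:short} with probability at most $ne^{-t}$. There are at most $dn^5$ choices of $(c,J,D,s,t)$. With probability at least $1/2$, therefore, no spread sequence with $t\ge t_0:=\log(2dn^6)$ terms satisfies \eqref{eq:short}, for any of these choices. We fix such an outcome.

Now let $Y$ be as in the statement, with $D=D_c(Y)>0$ and $\tau=l_u(Y)$. For each $s$ as above, consider the terms of $Y$ whose new parts have length in $(s/2,s]$, and let $t_s$ be their number. Passing to a subsequence can only enlarge new parts and decrease $l_u$. So these terms form a spread sequence with $l_u\le\tau$, and
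$$
t_s\le t_0+G^{1/d}\big(\tau/(\varepsilon A)\big)^{q/d}.
$$
Substituting the value of $A$, we get
$$
s\,t_s\lesssim s\log n+(GD)^{1/d}\tau^{q/d}(s/D)^{1/d^2}.
$$
Both summands form geometric progressions in $a$. The remaining terms of $Y$ have new parts of length at most $D/n$, and these contribute at most $D$ in total. Since $w_c(Y)$ is the sum of the lengths of all new parts, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:trees}}

Fix $u$ as in Lemma \ref{lem:increasing}. It remains to prove the following.

\begin{prop}\label{prop:cycles}
Every admissible cycle $W$ satisfies $l(W)\lesssim k\,l_u(W)$.
\end{prop}

\begin{proof}
Write $W=(x_0,\dots,x_N)$, where $x_0$ is a vertex of minimal height on the cycle. Note that $N\le n$. For a run $I\subset\{1,\dots,N\}$ of consecutive indices put
$$
\tau(I)=\sum_{i\in I}\|u(x_i)-u(x_{i-1})\|,
$$
and let $\Lambda=l_u(W)$. The heights of two vertices with indices in $I$ differ by at most $\tau(I)$.

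\smallskip
{\it Step 1. Entries.}
An {\it entry} is a pair $(i,p)$ such that $\eta(p)$ is a level, $x_{i-1}\notin V_p$ and $x_i\in V_p$. The {\it mass} of a set of entries is the sum over $i$ of the length of the corresponding set of points $p$. A closed walk enters each $V_p$ as often as it leaves it. Hence $l(W)$ is twice the mass of all entries.

Let $(i,p)$ be an entry. Lemma \ref{lem:monotone}(1) shows that $\eta(p)>\eta(x_0)$, and that $V_p$ is entered only once during the excursion above $\eta(p)$ that contains $i$. We say that the entry {\it belongs} to this level and this excursion. Since $\eta$ grows with slope at least one, Lemma \ref{lem:monotone}(3) gives the following principle.

\begin{itemize}
\item[($*$)] If a set of entries has at most $k$ elements belonging to each level and excursion, then its mass is at most $k\Lambda$.
\end{itemize}

At each level there are at most $n/k^{d-1}\le k$ points on edges of class $d-1$. So ($*$) applies to all entries with $p$ on such edges. From now on we fix a class $c\le d-2$, and we consider only pieces and entries of this class. We have to show that these entries have mass $\lesssim k\Lambda$.

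\smallskip
{\it Step 2. Visits.}
A {\it visit} to a piece $S$ is a maximal run $I\subset\{1,\dots,N\}$ with $x_i\in V_S$ for all $i\in I$. If $(i,p)$ is an entry and $p\in S$, then $i$ lies in a visit $I$ to $S$. We call the entry {\it inner} if its excursion begins at an index of $I$, and {\it outer} if it begins earlier.

For an inner entry, the piece $S$ is determined by the first vertex of the excursion. By \eqref{eq:antichain} and ($*$), the inner entries have mass at most $k\Lambda$.

From now on we consider only visits that contain an outer entry. For such a visit $I$ put
$$
Y(I)=\{x_i: i\in I,\ (i,p)\text{ is an outer entry for some }p\},\qquad D(I)=D_c(Y(I)).
$$
If $(i,p)$ is outer, then all earlier indices of $I$ lie in its excursion. By Lemma \ref{lem:monotone}(1), the corresponding vertices precede $V_p$. Thus the walk meets the elements of $Y(I)$ in increasing order, and each $p$ occurs in at most one outer entry of $I$. If $\mu(I)$ is the mass of the outer entries of $I$, we obtain from \eqref{eq:trivial} that
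\begin{equation}\label{eq:visit}
\mu(I)\le w_c(Y(I))\le kD(I).
\end{equation}

Let $b$ be the base of $S$. We record two more facts:
\begin{equation}\label{eq:heights}
\max_{i\in I}\eta(x_i)\ge\eta(b)+D(I),\qquad \eta(x_0)\le\eta(b).
\end{equation}
The first holds because $\eta$ is a height function. For the second, note that a visit with an outer entry does not begin at the index $1$. So the cycle has vertices both inside and outside $V_S$, and by Lemma \ref{lem:monotone}(2) it cannot stay above $\eta(b)$.

\smallskip
{\it Step 3. Blocks.}
The sets $V_S$ are disjoint and convex, and each has fewer than $k^{d-1}$ elements. Going through $V$ in increasing order, we can therefore cut it into at most $2\sqrt k$ convex {\it blocks}, each with at most $2k^{d-1/2}$ elements, so that no $V_S$ is split. A {\it passage} is a maximal run of indices in $\{1,\dots,N\}$ whose vertices lie in one block. Each visit is contained in a passage.

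Let $\mathcal F$ be a family of visits in one passage, and let $R$ be the shortest run containing all of them. We call $\mathcal F$ {\it tight} if $\tau(R)<D(I)$ for all $I\in\mathcal F$.

Suppose that $\mathcal F$ is tight, and let $I\in\mathcal F$ be a visit to $S$. By \eqref{eq:heights}, during $R$ the walk stays above the base of $S$. By Lemma \ref{lem:monotone}(2), the later visits of $\mathcal F$ are to pieces $S'$ with $V_{S'}$ after $V_S$. So the pieces are distinct, and the sets $Y(I)$, $I\in\mathcal F$, together form an increasing subsequence of the walk. It lies in one block and has $l_u\le\tau(R)$. With $D=\max_{I\in\mathcal F}D(I)$, Lemma \ref{lem:increasing} and \eqref{eq:visit} give
\begin{equation}\label{eq:tight}
\sum_{I\in\mathcal F}\mu(I)\lesssim k^{1-\frac1{2d}}D^{1/d}\tau(R)^{q/d}+D\log n .
\end{equation}

\smallskip
{\it Step 4. One passage.}
Fix a passage $P$, and put $\tau=\tau(P)$. We divide the visits $I\subset P$ into three groups.

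(a) Visits with $D(I)\le8\tau(I)$ or $D(I)\le\tau/n$. There are at most $n$ visits, so by \eqref{eq:visit} this group contributes at most $9k\tau$ to $\sum\mu(I)$.

(b) Visits with $D(I)>2\tau$. They form a tight family. Let $D_P$ be the largest $D(I)$ among them, and let $D_P=0$ if there are none. Since $\log n\lesssim\sqrt k$, by \eqref{eq:tight} they contribute
$$
\lesssim k\big(D_P/\sqrt k\big)^{1/d}\tau^{q/d}+D_P\log n\lesssim k\tau+\sqrt k\,D_P .
$$

(c) The remaining visits. They satisfy $\tau/n<D(I)\le2\tau$ and $\tau(I)<D(I)/8$. For each of the $O(\log n)$ relevant values $\Delta\in\{2\tau,\tau,\tau/2,\dots\}$, consider those with $\Delta/2<D(I)\le\Delta$. Let $P_I$ be the part of $P$ preceding $I$, and sort these visits into families according to the value of $\lfloor8\tau(P_I)/\Delta\rfloor$. There are $\lesssim\tau/\Delta$ families. Each has $\tau(R)<\Delta/4$ and is therefore tight. By \eqref{eq:tight}, the whole group contributes
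$$
\lesssim\big(k^{1-\frac1{2d}}+\log n\big)\,\tau\log n\lesssim k\tau .
$$

We have $\sum_P\tau(P)=\Lambda$. Hence the outer entries have total mass
\begin{equation}\label{eq:outer}
\lesssim k\Lambda+\sqrt k\sum_PD_P .
\end{equation}

\smallskip
{\it Step 5. Summing over passages.}
Let $D_P>0$, and let this value be attained by a visit to a piece $S$ with base $b$. Since $\tau(P)<D_P/2$, \eqref{eq:heights} shows that all vertices of $P$ are higher than $\eta(b)+D_P/2$. Take a level $h$ with
$$
\eta(b)<h<\eta(b)+D_P/2.
$$
Then $h>\eta(x_0)$, and $P$ lies in a single excursion above $h$. We say that $P$ {\it charges} this level and this excursion. Observe that $P$ has a vertex whose $h$-branch is contained in $V_S$, and hence in the block of $P$.

Suppose that two passages in the same block charge the same level and excursion. Each of them meets an $h$-branch contained in this block. By Lemma \ref{lem:monotone}(1) and the convexity of the block, the walk does not leave the block between these two moments. So the two passages coincide.

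Thus each level and excursion is charged at most $2\sqrt k$ times. Integrating over $h$ and using Lemma \ref{lem:monotone}(3), we get
$$
\sum_PD_P/2\le2\sqrt k\,\Lambda .
$$
Together with \eqref{eq:outer}, this bounds the mass of the outer entries by a constant times $k\Lambda$, and the proposition is proved.
\end{proof}

Theorem \ref{thm:trees} now follows from Lemma \ref{lem:last}.

\begin{rem}
Any $n$ points of a weighted tree span a subtree with at most $2n$ vertices, once the other vertices of degree two are suppressed. So the theorem holds for all $n$-point subsets of trees. These include all $n$-point ultrametric spaces.
\end{rem}

\section{Assouad-Nagata dimension and excluded minors}\label{sec:nagata}

In this section $\|\cdot\|$ is the $\ell_\infty$ norm. We use the definition of dimension in terms of partitions, see \cite[Section 4]{EM}.

\begin{definition}
A metric space has {\it Assouad-Nagata dimension at most $m$, with constant $K\ge1$}, if for every $r>0$ it has a partition into sets of diameter at most $Kr$ such that every ball of radius $r$ meets at most $m+1$ of them.
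\end{definition}

For $0<\alpha\le1$ we denote by $M^\alpha$ the space $M$ with the metric $|xy|^\alpha$. As in Assouad's embedding theorem \cite{Assouad}, passing to this metric absorbs a constant loss at each scale.

\begin{thm}\label{thm:nagata}
Let $d\ge2m+1$ and $K\ge1$. There is $C=C(d,K)$ such that for every $n\ge3$ there is $\alpha\in(0,1]$, with $1-\alpha\le C/\sqrt{\log n}$, having the following property. Every $n$-point metric space $M$ of Assouad-Nagata dimension at most $m$, with constant $K$, satisfies
$$
c_d(M^\alpha)\le n^{1/d}\exp\big(C\sqrt{\log n\,\log\log n}\big).
$$
\end{thm}

At each scale we approximate the current map by a piecewise linear one and perturb its vertices in two ways. A random perturbation ensures that only a few distant parts of $M$ meet in one place. A deterministic perturbation then separates these parts, by means of the following lemma. Put $\gamma(j)=(j,j^2,\dots,j^d)$.

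\begin{lemma}[General position]\label{lem:position}
For an integer $J\ge12^d$ put
$$
B=(d+1)!\,(11+J^d)^d,\qquad\theta=1/(2B),\qquad\kappa=\theta^{d+1}/2 .
$$
Consider at most $d+1$ distinct integers $j_a\in[1,J]$, and points $z_a\in\Z^d$ at mutual distances at most $11$. If $\sum\beta_a=0$ and $\sum|\beta_a|=2$, then
$$
\Big\|\sum_a\beta_a\big(z_a+\theta\gamma(j_a)\big)\Big\|\ge4\kappa .
$$
\end{lemma}

\begin{proof}
Adding terms with zero coefficients and translating, we may assume that $a=0,\dots,d$ and $z_0=0$. Consider the matrix with columns $(1,z_a+t\gamma(j_a))$. Its determinant is a polynomial in $t$ of degree $d$ with integer coefficients, since the leading coefficient is a non-zero Vandermonde determinant. The absolute values of the coefficients sum to at most $B$. At $t=\theta$ the lowest non-zero term is therefore at least twice as large as the sum of the others, and the determinant has absolute value at least $\theta^d/2$.

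At $t=\theta$ the entries of the matrix are bounded by $12$, so its cofactors are bounded by $d!\,12^d$. Let $v$ be the vector in the statement. By Cramer's rule,
$$
2=\sum|\beta_a|\le(d+1)\,d\cdot d!\,12^d\cdot2\theta^{-d}\|v\|\le2B\theta^{-d}\|v\| .
$$
Hence $\|v\|\ge\theta^d/B=4\kappa$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nagata}}

We may assume that $n$ is large in terms of $d$ and $K$, since for bounded $n$ one can take $\alpha=1$. We may also assume that $M$ has diameter $1$. Put
$$
k=m+1,\qquad L=4k(K+2),\qquad t=\lceil\log_2n\rceil+2,\qquad J=12^dt,
$$
and take $\theta$ and $\kappa$ from Lemma \ref{lem:position}. Note that $1/\kappa\le(\log n)^{O(1)}$. Put
$$
\lambda=\exp\sqrt{\log n\,\log\log n},\qquad\nu=4L/\lambda,\qquad\rho_i=\lambda^{-i},\qquad\delta_i=\nu^i .
$$
Then $\delta_i=\rho_i^\alpha$ for $\alpha=1-\log(4L)/\log\lambda$. The number $\pi_0=28k\nu/\kappa$ is at most $(\log n)^{O(1)}/\lambda$. In particular $\pi_0<1$, which implies $6\nu\le\kappa\le1/3$.

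Let $T$ be the least integer with $\pi_0^{dT}\le1/(2n)$. Then $T=O(\log n/\log\lambda)$, and therefore
\begin{equation}\label{eq:T}
\lambda^T\le n^{1/d}\exp O\big(\sqrt{\log n\,\log\log n}\big).
\end{equation}
Finally, put $r_i=\lambda^{T+1}\rho_i$.

\smallskip
{\it Partitions of unity.}
For $i\ge0$ let $\mathcal U_i$ be a partition from the definition of dimension, for $r=\rho_i/(K+2)$. Normalize the functions $\max(0,1-\operatorname{dist}(x,U)/r)$, $U\in\mathcal U_i$, so that their sum is one, and call the resulting functions $\varphi_U$. At each point at most $k$ of them are non-zero. Their supports have diameter at most $\rho_i$, and
\begin{equation}\label{eq:phi}
\sum_{U\in\mathcal U_i}|\varphi_U(x)-\varphi_U(y)|\le L|xy|/\rho_i .
\end{equation}
Choose a point $x_U$ in each $U$.

\smallskip
{\it The maps.}
We construct random maps $g_i:M\to\R^d$, starting from $g_{-1}=0$, such that for all $i\ge0$
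\begin{equation}\label{eq:induction}
|xy|\le\rho_i\quad\Longrightarrow\quad\|g_{i-1}(x)-g_{i-1}(y)\|\le\delta_i .
\end{equation}
Given $g_{i-1}$, choose for each $U\in\mathcal U_i$ a point $z_U\in\Z^d$ with $\|\delta_iz_U-g_{i-1}(x_U)\|\le\delta_i$. For each $z\in\Z^d$ choose a maximal subset $N_z$ of $\{x_U:z_U=z\}$ with mutual distances at least $r_i$.

We say that step $i$ {\it fails} if $\#N_z\ge t$ for some $z$. In this case we put $j_U=1$ for all $U$. Otherwise we assign to each $U$ a point of $N_{z_U}$ at distance less than $r_i$ from $x_U$. We let $j_U\in[1,J]$ encode the number of this point in $N_{z_U}$ together with the residue of $z_U$ modulo $12\Z^d$.

In both cases we take new independent vectors $\zeta_U$, uniformly distributed in $[0,1]^d$, and define
$$
p_U=\delta_i\big(z_U+\theta\gamma(j_U)+\kappa\zeta_U\big),\qquad g_i(x)=\sum_{U\in\mathcal U_i}\varphi_U(x)\,p_U .
$$
If $\varphi_U(x)>0$, then \eqref{eq:induction} gives $\|\delta_iz_U-g_{i-1}(x)\|\le2\delta_i$. Since $\theta J^d+\kappa\le1$, we get $\|p_U-g_{i-1}(x)\|\le3\delta_i$. Hence
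\begin{equation}\label{eq:step}
\|g_i(x)-g_{i-1}(x)\|\le3\delta_i .
\end{equation}
If $|xy|\le\rho_{i+1}$, then all points $p_U$ that occur in $g_i(x)$ or $g_i(y)$ lie within $4\delta_i$ of $g_{i-1}(x)$. By \eqref{eq:phi}, $\|g_i(x)-g_i(y)\|\le4\delta_iL/\lambda=\delta_{i+1}$. This is \eqref{eq:induction} for $i+1$.

By \eqref{eq:step} the maps converge to a map $g$, and $\|g(x)-g_{i-1}(x)\|\le6\delta_i$ for all $x$.

\smallskip
{\it With positive probability no step fails.}
Fix distinct points $x_1,\dots,x_t$, and let $i_0$ be the least index such that their mutual distances are at least $r_{i_0}$. As $M$ has diameter $1$, we have $i_0>T$. Let $E_s$ be the event that
$$
\|g_s(x_a)-g_s(x_1)\|\le14\,\delta_{s+1}\quad\text{for all }a .
$$
Suppose that these points lie in one set $N_z$ at step $i$. Then $i\ge i_0$, and their images under $g_{i-1}$ are within $2\delta_i$ of each other. By \eqref{eq:step}, $E_s$ then holds for all $s<i$, and in particular for $i_0-T\le s<i_0$.

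For these $s$ we have $\rho_s<r_{i_0}$, so the support of $\varphi_U$, $U\in\mathcal U_s$, contains at most one of our points. For each $a\ge2$ choose $U_a\in\mathcal U_s$ with $\varphi_{U_a}(x_a)\ge1/k$. Condition on the previous steps and on the vectors $\zeta_U$ for all other $U\in\mathcal U_s$. Then $E_s$ confines each $\zeta_{U_a}$ to a cube of side $28k\nu/\kappa=\pi_0$. So, given the previous steps, $E_s$ has probability at most $\pi_0^{d(t-1)}$.

The $T$ events hold together with probability at most $(2n)^{-(t-1)}$. Summing over the choices of the points, we see that the probability of a failure is at most $n^t(2n)^{1-t}\le1/2$. We fix an outcome without failures.

\smallskip
{\it Separation.}
We claim that
\begin{equation}\label{eq:separation}
|xy|\ge4r_i\quad\Longrightarrow\quad\|g_i(x)-g_i(y)\|\ge3\kappa\delta_i .
\end{equation}
We may assume that $\|g_i(x)-g_i(y)\|\le\delta_i$. Consider the sets $U\in\mathcal U_i$ with $\varphi_U(x)>0$ or $\varphi_U(y)>0$. There are at most $2k\le d+1$ of them. Each point $\delta_iz_U$ is within $5\delta_i$ of $g_i(x)$ or of $g_i(y)$, so the points $z_U$ are at mutual distances at most $11$.

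Two of these sets with the same $j_U$ thus have the same $z_U$, and they are assigned to the same point of $N_{z_U}$. If one of them occurred for $x$ and the other for $y$, we would have $|xy|<2(\rho_i+r_i)\le4r_i$. So $x$ and $y$ use disjoint sets of values $j_U$. Collecting the terms with equal $j_U$ and applying Lemma \ref{lem:position}, we get
$$
\Big\|\sum_U\big(\varphi_U(x)-\varphi_U(y)\big)\big(z_U+\theta\gamma(j_U)\big)\Big\|\ge4\kappa .
$$
The terms $\kappa\zeta_U$ change this vector by at most $\kappa$, and \eqref{eq:separation} follows.

\smallskip
{\it The distortion.}
Let $x\ne y$. Choose $i$ with $\rho_{i+1}<|xy|\le\rho_i$. By \eqref{eq:induction},
$$
\|g(x)-g(y)\|\le13\,\delta_i\le13\lambda|xy|^\alpha .
$$
Now choose the least $i$ with $4r_i\le|xy|$, so that $|xy|<4\lambda^{T+2}\rho_i$. By \eqref{eq:separation},
$$
\|g(x)-g(y)\|\ge3\kappa\delta_i-12\nu\delta_i\ge\kappa\delta_i\ge\frac{\kappa}{4\lambda^{T+2}}\,|xy|^\alpha .
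$$
So $c_d(M^\alpha)\le52\sqrt d\,\lambda^{T+3}/\kappa$. In view of \eqref{eq:T}, the theorem is proved. \qed

\subsection{Graphs with an excluded minor}

We use the following theorem of Liu \cite{Liu}. For every graph $H$ there is $K$ such that all weighted graphs with no $H$ minor have Assouad-Nagata dimension at most $2$, with constant $K$. If $H$ is planar, the bound $2$ can be replaced by $1$. (The usual definitions of this dimension are equivalent up to a change of $K$.)

\begin{corol}\label{cor:minors}
Assume that $d\ge5$, or that $H$ is planar and $d\ge3$. There is $C=C(H,d)$ such that every weighted graph $\Gamma$ on $n\ge3$ vertices with no $H$ minor satisfies
$$
c_d(\Gamma)\le n^{1/d}\exp\big(C\sqrt{\log n\,\log\log n}\big).
$$
\end{corol}

\begin{proof}
Take $m$ and $K$ from Liu's theorem, and $\alpha$ from Theorem \ref{thm:nagata}. Replace each edge length $w_e$ by $w_e^{1/\alpha}$. The new weighted graph $\Gamma'$ also has no $H$ minor, so Theorem \ref{thm:nagata} applies to it. A simple path has fewer than $n$ edges, and along such a path
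$$
\Big(\sum w_e^{1/\alpha}\Big)^\alpha\le\sum w_e\le n^{1-\alpha}\Big(\sum w_e^{1/\alpha}\Big)^\alpha .
$$
So the metrics of $\Gamma$ and $(\Gamma')^\alpha$ agree up to the factor $n^{1-\alpha}=\exp O(\sqrt{\log n})$.
\end{proof}

\section{Short cycles and embeddings in the plane}\label{sec:plane}

We use the van Kampen--Flores theorem in the following form (see \cite[Chapter 5]{MatBU}). For every continuous map of $K_{3,3}$ to the plane, there are two vertex-disjoint edges whose images intersect. The same kind of obstruction underlies the lower bounds in \cite{Mat90}.

\begin{thm}\label{thm:plane}
There is $c>0$ such that for all large $n$ some weighted planar graph $\Gamma$ of treewidth two, with $n$ vertices, satisfies $c_2(\Gamma)\ge cn/\log n$.
\end{thm}

\begin{proof}
Fix a large integer $N$. Take the graph $K_{2,3}$ with parts $\{a,b\}$ and $\{v_1,v_2,v_3\}$ and with edges of length one. Subdivide each edge into $N$ equal parts, and call the result the {\it core}. To each $v_i$ attach a path $P_i$ whose vertices are at distances $(1+1/N)^j-1$ from $v_i$, for $j=0,1,\dots$, stopping at the first distance that is at least $N$.

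The resulting graph $\Gamma$ is planar, has treewidth two, and has $O(N\log N)$ vertices. Adding leaves does not decrease $c_2$, so it is enough to show that $c_2(\Gamma)\ge N/2-1$.

Suppose that $f$ is non-contracting and $D$-Lipschitz, with $D<N/2-1$. Extend it linearly to the edges. Write $s(x)$ for the distance from a point $x$ to the core. An edge containing $x$ has length at most $(1+s(x))/N$. If $f(x)=f(x')$, then replacing $x$ and $x'$ by endpoints of their edges gives
$$
|xx'|\le(D+1)\,\frac{2+s(x)+s(x')}{N}<1+\frac{s(x)+s(x')}2 .
$$
Let $i\ne j$. The segments $[a,v_i]$ and $[b,v_j]$ are at distance $1$, so their images are disjoint. A point $x\in P_i$ is at distance at least $1+s(x)$ from $[a,v_j]\cup[b,v_j]$. So the image of $P_i$ is disjoint from the images of these two segments.

The image of the core lies in the closed disk of radius $2D$ around $f(a)$. The far ends of the three paths are mapped outside this disk, because $f$ is non-contracting. Join their images to a common point $z$ by arcs outside the disk. We obtain a map of $K_{3,3}$, with parts $\{a,b,z\}$ and $\{v_1,v_2,v_3\}$, in which vertex-disjoint edges have disjoint images. This contradicts the van Kampen--Flores theorem.
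\end{proof}

\end{document}
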